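# A short proof of the lower bound for robust sparse mean testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** George and Canonne proved that testing whether an $s$-sparse Gaussian mean in $\mathbb R^d$ is zero takes $\Omega(s\log(ed/s))$ samples when a constant fraction of the samples is corrupted. We give a one-page proof using only the inequalities of Markov, Jensen and Pinsker. The adversary runs Marton's coupling, and the only calculation left is the moment generating function of a three-valued random variable. The proof covers $\ell_q$ sparsity and gives the dependence on the corruption rate and signal strength that George and Canonne conjectured. A few more lines strengthen their bound for sparse regression.

## 1. Introduction

Let $P_\theta=N(\theta,I_d)$, $0<\varepsilon<1$ and $\gamma>0$. An *adversary* inspects $n\ge1$ independent samples from $P_\theta$ and replaces at most $\varepsilon n$ of them. A test, possibly randomized, sees the result. The test is *$\varepsilon$-robust against $\Theta$* if, for every adversary, it rejects with probability at most $1/3$ when $\theta=0$ and at least $2/3$ when $\theta\in\Theta$. Allowing randomized adversaries changes nothing, since one can condition on their coins. Logarithms are natural.

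The main theorem of George and Canonne is the following.

**Theorem A** ([1, Theorem 1]). *Fix $\varepsilon$ and $\gamma$.*

1. *For $1\le s\le d$, an $\varepsilon$-robust test against $\{\|\theta\|_2\ge\gamma,\ \|\theta\|_0\le s\}$ needs $n=\Omega(s\log(ed/s))$.*
2. *For $0<q<2$ and $R\ge\gamma$, an $\varepsilon$-robust test against $\{\|\theta\|_2\ge\gamma,\ \|\theta\|_q\le R\}$ needs $n=\Omega(m\log(ed/m))$, where $m=\max\{u\in[d]:\gamma^2u^{2/q-1}\le R^2\}$.*

### Previous work

The only proof of Theorem A that we know is the original one, which builds on the dense case of Diakonikolas, Kane and Stewart [2]. It has three ingredients:

- a contaminating distribution designed to cancel the mean;
- a power-series bound on the $\chi^2$-correlation of two contaminated Gaussians [2, Lemma 6.9];
- a bound of Cai, Ma and Wu [3, Lemma 1], quoted without proof, on $\mathbb E e^{\lambda W^2}$ for a random walk $W$ stopped at a hypergeometric time.

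It yields $n=\Omega\big((\varepsilon^4/\gamma^4)\,s\log(ed/s)\big)$. George and Canonne conjecture that the factor should be $\varepsilon^2/\gamma^4$. For $s=d$ that factor follows from work of Narayanan [4], as explained by Canonne, Hopkins, Li, Liu and Narayanan [5].

### What is new

Let $\Theta_s$ be the set of vectors with exactly $s$ nonzero entries, each equal to $\pm\gamma/\sqrt s$. Throughout, $k=\lfloor d/s\rfloor$.

**Theorem 1.** *For all $0<\varepsilon<1$, $\gamma>0$ and $1\le s\le d$, an $\varepsilon$-robust test against $\Theta_s$ needs*
$$
n\ \ge\ \frac{s}{\gamma^2}\,\log\Big(1+\frac{4\varepsilon^2k}{9\gamma^2}\Big).
$$

This implies both parts of Theorem A. In the range of interest, $\varepsilon\le\gamma$, it gives the lower bound with the conjectured factor:
$$
n\ \ge\ \frac4{27}\cdot\frac{\varepsilon^2}{\gamma^4}\; s\log\frac{ed}{s}. \tag{1}
$$

The whole proof is in Section 2, and it uses none of the three ingredients above. The original proof must show that a second moment is close to $1$ *after* corruption. We need only show that it is below $e^{2\varepsilon^2n/9}$ *before* corruption, where it can be computed exactly.

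Sections 3 and 4 are supplements and are not needed for Theorem A. Section 3 strengthens the regression bound of [1]. Section 4 treats Huber contamination, a weaker adversary that the original proof also covers.

### Sources of the ideas

The coupling below is Marton's [6]. Hamming couplings were used for robust testing by Acharya, Sun and Zhang [7], and concentration in product spaces was used for poisoning attacks by Mahloujifar, Diochnos and Mahmoody [8]. Kim [9] and Hung [10] use transport inequalities for differentially private testing. Hung's work is the closest to ours: it applies Marton's inequality to private sparse detection and obtains rates up to logarithmic factors. The block prior is standard in sparse estimation [11].

Our contribution is to show that Marton's coupling and the block prior give all of Theorem A, including its logarithm, with almost no calculation.

## 2. The proof

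The lemma below holds for any family $(P_\theta)$ with positive densities $p_\theta$ on a Euclidean space. Put
$$
K(\theta,\theta')=\int \frac{p_\theta\,p_{\theta'}}{p_0}.
$$

**Lemma 2.** *Let $\theta,\theta'$ be independent draws from a prior on a finite set $\Theta$. If an $\varepsilon$-robust test against $\Theta$ exists, then*
$$
\log \mathbb E\,K(\theta,\theta')^n\ \ge\ \tfrac29\,\varepsilon^2 n .
$$

*Proof.* Draw $\theta$ from the prior, and then $Y=(Y_1,\dots,Y_n)$ from $P_\theta^{\otimes n}$. Let $f_i$ be the conditional density of $Y_i$ given $Y_1,\dots,Y_{i-1}$, with $\theta$ averaged out. Its total variation distance from $p_0$ is
$$
\delta_i=\int(p_0-f_i)_+=\int(f_i-p_0)_+ .
$$

*Turn $Y$ into null data.* For $i=1,\dots,n$, using fresh coins, keep $X_i=Y_i$ with probability $\min\{1,\,p_0(Y_i)/f_i(Y_i)\}$. Otherwise replace $Y_i$ by a draw $X_i$ from the density $(p_0-f_i)_+/\delta_i$.

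Given the past $(X_j,Y_j)_{j<i}$, the sample $Y_i$ still has density $f_i$, because the coins are independent of $Y$. So it is replaced with conditional probability $\delta_i$, and $X_i$ has conditional density
$$
\min(f_i,p_0)+(p_0-f_i)_+=p_0 .
$$
Hence $X\sim P_0^{\otimes n}$, and the number $D$ of replacements has mean $\mathbb E\sum_i\delta_i$.

*Many replacements are needed.* Consider the adversary that outputs $X$ if $D\le\varepsilon n$, and $Y$ otherwise. The test rejects this output with probability at least $2/3$, but rejects $X$ with probability at most $1/3$. Thus $\Pr(D>\varepsilon n)\ge1/3$, and so $\mathbb ED\ge\varepsilon n/3$.

*Count the replacements.* The likelihood ratio of $Y$ against the null is
$$
L(Y)=\prod_i \frac{f_i(Y_i)}{p_0(Y_i)}=\mathbb E_{\theta'}\prod_i\frac{p_{\theta'}(Y_i)}{p_0(Y_i)} .
$$
The second form shows that $\mathbb EL(Y)=\mathbb EK(\theta,\theta')^n$. Pinsker's inequality says that $2\delta_i^2\le\int f_i\log(f_i/p_0)$. Applying Jensen, Pinsker, and Jensen again,
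$$
\frac{2\varepsilon^2n}{9}\le\frac{2(\mathbb ED)^2}{n}
\le\mathbb E\sum_i2\delta_i^2
\le\mathbb E\sum_i\log\frac{f_i(Y_i)}{p_0(Y_i)}
=\mathbb E\log L(Y)\le\log\mathbb EL(Y).\qquad\blacksquare
$$

*Proof of Theorem 1.* Take $s$ disjoint blocks of $k$ coordinates. Independently in each block, choose a uniform coordinate and set it to $\pm\gamma/\sqrt s$ with a uniform sign. Set all other coordinates to zero. This is a prior on $\Theta_s$. For two independent draws,
$$
\langle\theta,\theta'\rangle=\frac{\gamma^2}{s}(Z_1+\dots+Z_s), \tag{2}
$$
where the $Z_j$ are independent, equal $1$ and $-1$ with probability $1/(2k)$ each, and equal $0$ otherwise.

Put $t=n\gamma^2/s$. Since $\log(1+x)\le x$ and $1-e^{-t}\le t$,
$$
\log\mathbb E\,e^{n\langle\theta,\theta'\rangle}
=s\log\Big(1+\frac{(e^t-1)(1-e^{-t})}{2k}\Big)
\le n\gamma^2\,\frac{e^t-1}{2k}. \tag{3}
$$
For $P_\theta=N(\theta,I_d)$, completing the square gives $K(\theta,\theta')=e^{\langle\theta,\theta'\rangle}$. Lemma 2 and (3) therefore give $e^t-1\ge4\varepsilon^2k/(9\gamma^2)$, which is the claim. $\blacksquare$

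*Proof of Theorem A and (1).* Let $a=\min\{1,\,4\varepsilon^2/(9\gamma^2)\}$. By concavity, $\log(1+ak)\ge a\log(1+k)$. Also $(1+k)^3\ge4(1+k)\ge ed/s$. So Theorem 1 gives
$$
n\ge \frac{a}{3\gamma^2}\,s\log\frac{ed}{s}.
$$
Vectors in $\Theta_s$ are $s$-sparse with Euclidean norm $\gamma$, which proves part 1 and (1). Vectors in $\Theta_m$ have $\ell_q$ norm $\gamma m^{1/q-1/2}\le R$, so taking $s=m$ proves part 2. $\blacksquare$

## 3. Supplement: sparse regression

Now let $P_\theta$ be the law of $(x,y)$, where $x\sim N(0,I_d)$ and $y=\langle x,\theta\rangle+\xi$ with independent noise $\xi\sim N(0,1)$. The adversary may replace whole pairs.

George and Canonne take $\gamma$ sufficiently small, $\varepsilon=\gamma/C$ for a large constant $C$, and $s=d^{1-\delta}$ for a fixed $\delta\in(0,1)$. They prove $n=\Omega(\min\{s\log d,\gamma^{-4}\})$ by a conditional second moment argument of several pages.

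**Theorem 3.** *In the regression model with $5\gamma^2\le\varepsilon<1$, an $\varepsilon$-robust test against $\Theta_s$ needs*
$$
n\ \ge\ \frac{s}{\gamma^2}\,\log\Big(1+\frac{2\varepsilon^2k}{9\gamma^2}\Big).
$$

In their regime the hypothesis holds once $\gamma\le1/(5C)$, and the conclusion is $n=\Omega(\gamma^{-2}s\log d)$. This implies their bound and removes the cap $\gamma^{-4}$. The cap reflects a test based on the variance of $y$, which an adversary with $\varepsilon\gg\gamma^2$ can defeat.

*Proof.* Use the same prior and write $\rho=\langle\theta,\theta'\rangle$. Integrating over $y$ gives
$$
K(\theta,\theta')=\mathbb E_x\,e^{\langle x,\theta\rangle\langle x,\theta'\rangle}=\mathbb E_x\,e^{U^2-V^2},
$$
where $U=\frac12\langle x,\theta+\theta'\rangle$ and $V=\frac12\langle x,\theta-\theta'\rangle$. Since $\|\theta\|_2=\|\theta'\|_2=\gamma$, these are independent centered Gaussians with variances $(\gamma^2+\rho)/2$ and $(\gamma^2-\rho)/2$. Hence
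$$
K(\theta,\theta')=(1-\rho-\gamma^2)^{-1/2}\,(1-\rho+\gamma^2)^{-1/2}.
$$
We have $|\rho\pm\gamma^2|\le2\gamma^2<1/2$, and $-\log(1-u)\le u+u^2$ for $|u|\le1/2$. Therefore
$$
\log K(\theta,\theta')\le\rho+\rho^2+\gamma^4\le\rho+2\gamma^4\le\rho+\varepsilon^2/9 .
$$
Lemma 2 and (3) now give $\varepsilon^2/9\le\gamma^2(e^t-1)/(2k)$, which is the claim. $\blacksquare$

## 4. Supplement: Huber contamination

Theorem A is stated for the adversary of Section 1, and our proof uses that adversary's access to the samples. The proof in [1] also applies to Huber's model, where the samples are i.i.d. from $(1-\varepsilon)N(\theta,I_d)+\varepsilon H$ for an arbitrary law $H$.

The block prior recovers this as well, without the lemma of Cai, Ma and Wu. We use the contamination of [1, 2] and a sub-Gaussian bound on the overlap, a device familiar from spiked matrix models [12].

**Proposition 4.** *In Huber's model, a test of $\theta=0$ against $\Theta_s$ whose two error probabilities are at most $1/3$ for every $H$ needs*
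$$
n>\frac{\varepsilon^4}{2\gamma^4}\,s\log(1+k).
$$

*Proof.* Let $b=1$ with probability $1-\varepsilon$, and $b=1-1/\varepsilon$ otherwise. Then $\mathbb Eb=0$ and $|b|\le1/\varepsilon$. The law $P_\theta=\mathbb E_b\,N(b\theta,I_d)$ is a Huber contamination of $N(\theta,I_d)$, and $P_0=N(0,I_d)$.

Use the block prior, write $\rho=\langle\theta,\theta'\rangle$, and let $b'$ be an independent copy of $b$. Hoeffding's lemma states that $\mathbb Ee^{uW}\le e^{u^2c^2/2}$ when $\mathbb EW=0$ and $|W|\le c$. It gives
$$
K(\theta,\theta')=\mathbb E_{b,b'}\,e^{bb'\rho}\le e^{\rho^2/(2\varepsilon^4)}.
$$

Put $\lambda=\log(1+k)$. For $j\ge1$ we have $k=e^\lambda-1\ge\lambda^j/j!$ and $(2j)!\ge2^j(j!)^2$. So for every real $u$,
$$
\mathbb Ee^{uZ_1}=1+\sum_{j\ge1}\frac{u^{2j}}{k\,(2j)!}\le\sum_{j\ge0}\frac{u^{2j}}{(2\lambda)^j\,j!}=e^{u^2/(2\lambda)}. \tag{4}
$$

Suppose that $r=n\gamma^4/(\varepsilon^4s\lambda)\le1/2$, and let $g\sim N(0,1)$ be independent of $\theta,\theta'$. By (2) and (4),
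$$
\mathbb EK(\theta,\theta')^n\le\mathbb Ee^{n\rho^2/(2\varepsilon^4)}=\mathbb Ee^{g\sqrt n\,\rho/\varepsilon^2}\le\mathbb Ee^{rg^2/2}=(1-r)^{-1/2}\le\sqrt2 .
$$
Under the null, the likelihood ratio $L$ of $\mathbb E_\theta P_\theta^{\otimes n}$ against $P_0^{\otimes n}$ has mean $1$ and second moment $\mathbb EK(\theta,\theta')^n$. By Cauchy–Schwarz, the total variation distance between these two laws is
$$
\tfrac12\,\mathbb E_0|L-1|\le\tfrac12(\sqrt2-1)^{1/2}<\tfrac13 .
$$
So no test has both error probabilities at most $1/3$. $\blacksquare$
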